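\documentclass[letterpaper,11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{One switching shows that a random $k$-out subgraph\\ leaves $O(n/k)$ inter-component edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let every vertex of a simple $n$-vertex graph keep $k$ of its edges, chosen at random. How many edges of the graph end up between different components of what is kept? Holm, King, Thorup, Zamir and Zwick proved that the expected number is $O(n/k)$ when $k\ge c\log n$, and Chen and Chen recently extended this to all $k\ge2$. We give a much shorter proof that treats every $k\ge 2$ at once. It reverses a path of sampled edges and shows that the reversal can be undone given one vertex and two integers. The resulting bound is less than $40n/k$, and is $(1+o(1))n/k$ as $k$ grows. We also give a short proof for the variant in which a vertex keeps $k$ edges only in expectation.
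\end{abstract}

\section{Introduction}\label{S-intro}

A cheap way to learn most of the connectivity of a large graph is to let every vertex report a few random edges. After the reported edges are contracted, what remains to be examined are the \emph{inter-component} edges, those whose endpoints lie in different components of the sample.

Holm, King, Thorup, Zamir and Zwick \cite{HKTZZ19} showed that $k\ge c\log n$ edges per vertex leave $O(n/k)$ inter-component edges in expectation, however dense the graph is. They used this to find spanning forests with little communication. Chen and Chen \cite{CC26} have since shown that $k\ge2$ is enough. Both proofs go through several intermediate estimates. We show that the theorem follows from a single double counting, in which no vertex degree appears.

\subsection{Our results}\label{sub-results}

The sampling model is that of \cite{HKTZZ19}.

\begin{definition}[Random $k$-out subgraphs]\label{D-k}
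Let $G=(V,E)$ be a simple undirected graph. Independently of the others, every vertex $v$ selects a uniformly random set of $\min\{k,\deg(v)\}$ edges incident on it. The spanning subgraph formed by all the selected edges is a \emph{random $k$-out subgraph} of~$G$.
\end{definition}

\begin{theorem}[Main Theorem for $k$-out]\label{T-main}
For every simple $n$-vertex graph $G$ and every integer $k\ge2$, the expected number of edges of $G$ that join different components of a random $k$-out subgraph is at most
\[
\Bigl(1-\frac1{\sqrt k}\Bigr)^{-3}\cdot\frac nk\;<\;\frac{40n}{k}\;.
\]
\end{theorem}

This contains the main theorem of \cite{HKTZZ19}, which is the range $k\ge c\log n$, as well as its extension in \cite{CC26}. Examples in \cite{HKTZZ19} show that the order $n/k$ cannot be improved for $2\le k\le n/3$, and no such bound holds for $k=1$. Section~\ref{S-proof} is a complete proof of Theorem~\ref{T-main} and uses no outside result.

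Holm et al.\ also state their theorem for a second model.

\begin{definition}[Random \emph{expected} $k$-out subgraphs]\label{D-exp}
Every vertex $v$ selects each edge incident on it with probability $\min\{1,k/\deg(v)\}$, all decisions being independent. The spanning subgraph formed by the selected edges is a \emph{random expected $k$-out subgraph} of~$G$.
\end{definition}

\begin{theorem}[Main Theorem for \emph{expected} $k$-out]\label{T-variant}
For every simple graph $G$ on $n\ge2$ vertices and every integer $k\ge2\lceil\log_{3/2}n\rceil$, the expected number of edges of $G$ that join different components of a random expected $k$-out subgraph is at most $4n/k$.
\end{theorem}

In this model $k$ has to be at least logarithmic, as the complete graph shows \cite{HKTZZ19}. We prove Theorem~\ref{T-variant} in Section~\ref{S-variant} by a separate short argument.

\subsection{Previous results in the $k$-out model}\label{sub-prev}

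Early work on the model dealt with dense base graphs. Fenner and Frieze \cite{FF82} determined the connectivity of a random $k$-out subgraph of the complete graph, and Frieze and Johansson \cite{FJ17} treated base graphs of minimum degree $(\frac12+\varepsilon)n$. For arbitrary base graphs, Ghaffari, Nowicki and Thorup \cite{GNT20} bounded the number of components of a $2$-out subgraph by $O(n/\delta)$, where $\delta$ is the minimum degree. When all edges are sampled independently with the same probability~$q$, Karger, Klein and Tarjan \cite{KKT95} bound the expected number of inter-component edges by $n/q$.

We know of two earlier proofs of the $O(n/k)$ bound. Holm et al.\ \cite{HKTZZ19} pass to the expected $k$-out model and grow components in rounds, trimming vertices that lose too many edges. They separate high-degree from low-degree components, and divide the growth steps of the latter into four types, each with its own charging scheme.

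The closest work to ours is that of Chen and Chen \cite{CC26}, who use \emph{switchings}, i.e., local modifications of the sample that are counted in both directions. Their argument is simplest for $k\ge4$, where it has three stages. A first switching bounds the number of inter-component edges by a potential, the sum over components of the maximum degree. An augmentation of the $2$-out sample by some third choices reduces this potential to a count of edges leaving the maximum-degree vertices. A second switching bounds this count through a recurrence over the distance from those vertices. The cases $k=3$ and $k=2$ need further refinements.

\subsection{Comparing the proofs}\label{sub-compare}

Several ingredients of Section~\ref{S-proof} appear in \cite{CC26}. There too, a choice is redirected along an inter-component edge so that it becomes a bridge, components are ranked by a distinguished vertex, and the availability of two choices per vertex yields a geometric series. Their split of the choices into protected and switchable ones, which is a form of two-round exposure, corresponds to our blue and red colors.

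The new step is to reverse a whole path, ending at a suitable stopping time, in a way reminiscent of P\'osa's rotations \cite{Posa76}. This charges each inter-component edge directly to a vertex. The potential, the augmentation, the recurrence and the case distinction on $k$ all become unnecessary.

Section~\ref{S-variant} does use the potential of \cite{CC26}, together with the edge-by-edge exposure of \cite{KKT95}. The observation added there is that a logarithmic number of rounds makes the potential linear for an elementary reason.

\section{Proof of the sampling theorem}\label{S-proof}

\subsection{Relation between sampling with and without replacement}

Give every non-isolated vertex $u$ exactly $k$ distinguishable \emph{arcs} with tail~$u$. The head of each arc is a uniformly random neighbor of $u$, chosen independently. Paths and components always ignore the directions of the arcs. Let $X$ be the number of edges of $G$ that join different components of this random multigraph.

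The arcs of $u$ use at most $\min\{k,\deg(u)\}$ distinct edges. Adding uniformly random further edges at each $u$ until this number is reached gives, by symmetry, a random $k$-out subgraph. Added edges cannot increase the number of inter-component edges, so it suffices to bound $\Exp[X]$.

For the analysis, color each arc independently \emph{blue} with probability $p=1/\sqrt k$, and \emph{red} otherwise. An \emph{outcome} $\omega$ specifies the head and the color of every arc. Moving the head of an arc to another neighbor of its tail does not change $\Pr[\omega]$. Finally, number the vertices, and call the smallest vertex of a component its \emph{root}. Colors play no part in the definitions of $X$ and of roots.

\subsection{Overview of the proof}

Let $\{x,u_0\}$ be an inter-component edge. We may redirect any of the $k$ arcs of $u_0$ to $x$, obtaining an equally likely outcome. Suppose that the new outcome and the old head $z$ of the arc always revealed which arc had been moved. There are only $n$ possible values of $z$, so we would get $k\,\Exp[X]\le n$.

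We make the moved arc recognizable by arranging that it is the first red arc on the way from $z$ to its root. For this, $z$ needs a blue path to $u_0$. If there is none, we follow further arcs until a cycle closes, and take $z$ on that cycle. Each additional arc has to be made blue, which loses a factor of~$p$, but it can be chosen in $k$ ways. As $kp>1$, the contributions of long walks decay geometrically.

\subsection{Walking}

Fix an outcome $\omega$ and an inter-component edge $\{x,u_0\}$, named so that the component of $x$ has the smaller root. For $i=0,1,\ldots$, choose uniformly one of the $k$ arcs with tail $u_i$, of either color. Call this arc $a_i$ and its head $u_{i+1}$. Stop at the first $j$ for which
\begin{quote}
$u_{j+1}$ is joined to some $u_\ell$, $0\le\ell\le j$, by a possibly empty path of blue arcs that avoids $a_0,\ldots,a_j$.
\end{quote}
The walk stops when it repeats a vertex, if not earlier. We call $(\omega,x,a_0,\ldots,a_j)$ a \emph{trace} of \emph{type} $(j,\ell)$ and give it the \emph{weight} $\Pr[\omega]\,k^{-(j+1)}$. For a fixed outcome and edge, $k^{-(j+1)}$ is the probability of this particular walk. Hence
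\begin{equation}\label{eq-total}
\text{the total weight of all traces is }\Exp[X]\;.
\end{equation}

Let $K_i$, for $0\le i\le j$, be the component of $u_i$ in the graph formed by the blue arcs other than $a_0,\ldots,a_j$. The walk did not stop on reaching $u_1,\ldots,u_j$, when even fewer arcs were excluded. Hence
\begin{equation}\label{eq-K}
K_0,\ldots,K_j\text{ are distinct, and }u_{j+1}\in K_\ell\;.
\end{equation}
In particular, $\ell$ is unique.

\subsection{Switching}

Given a trace of type $(j,\ell)$, let $z=u_{\ell+1}$, and change $\omega$ into an outcome $\omega'$ as follows.
\begin{itemize}
\item Move the head of $a_0$ to $x$ and, for $1\le i\le\ell$, move the head of $a_i$ to $u_{i-1}$.
\item Color $a_0$ red, and color $a_1,\ldots,a_j$ blue.
\end{itemize}
In a picture:
\[
\begin{array}{rccccc}
\omega:\quad & x & & u_0\rightarrow u_1\rightarrow\cdots\rightarrow u_\ell & \rightarrow & z\rightarrow\cdots\rightarrow u_{j+1}\\[3pt]
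\omega':\quad & x & \leftarrow & u_0\leftarrow u_1\leftarrow\cdots\leftarrow u_\ell & & z\rightarrow\cdots\rightarrow u_{j+1}
\end{array}
\]
We \emph{charge} the trace to $(\omega',z,j,\ell)$.

\begin{lemma}\label{L-decode}
The tuple $(\omega',z,j,\ell)$ determines the trace, except for the colors that $a_0,\ldots,a_j$ have in~$\omega$.
\end{lemma}

\begin{proof}
By (\ref{eq-K}), in $\omega'$ the blue arcs $a_1,\ldots,a_j$ link the sets $K_i$ into a chain, in the order
\[
K_{\ell+1},\ldots,K_j,\;K_\ell,K_{\ell-1},\ldots,K_0\;,
\]
and no other blue arc leaves any of these sets. The vertex $z$ lies in the first set of the chain, which is $K_\ell$ if $\ell=j$. So there is a blue path from $z$ to $u_0$. Such a path enters and leaves each $K_i$ with $i\ne\ell$ at the same vertex $u_i$. Every simple blue path from $z$ to $u_0$ therefore has the form
\begin{equation}\label{eq-path}
z\xrightarrow{\,a_{\ell+1}\,}\cdots\xrightarrow{\,a_j\,}u_{j+1}
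\;\;(\text{a path inside }K_\ell)\;\;
u_\ell\xrightarrow{\,a_\ell\,}\cdots\xrightarrow{\,a_1\,}u_0\;,
\end{equation}
where any of the three parts may be empty.

Let $C$ be the component of $u_0$ in $\omega$, and let $r$ be the root of the component of $x$ in $\omega$. Only arcs with tails in $C$ were changed, and in $\omega'$ the red arc $a_0$ is the only arc between $C$ and $V\setminus C$. As $r$ is smaller than every vertex of $C$, it is the root of the component of $z$ in $\omega'$.

Now, knowing only $(\omega',z,j,\ell)$, take a simple path from $z$ to its root with as few red arcs as possible. It must leave $C$ through $a_0$. It is blue until then, since otherwise its initial part could be replaced by (\ref{eq-path}). Thus its first red arc is $a_0$, and the head of this arc is $x$. By (\ref{eq-path}), its first $j-\ell$ arcs are $a_{\ell+1},\ldots,a_j$, and the $\ell$ arcs just before $a_0$ are $a_\ell,\ldots,a_1$.

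It remains to restore the heads. In $\omega$, the head of $a_\ell$ is $z$, and for $i<\ell$ the head of $a_i$ is the tail of $a_{i+1}$. No other head was moved.
\end{proof}

\subsection{Adding up the charges}

By Lemma~\ref{L-decode}, the traces charged to a given tuple $(\omega',z,j,\ell)$ differ only in the colors of $j+1$ specified arcs. In $\omega'$, one of these arcs is red and $j$ are blue. Since the positions of the heads do not affect probabilities, the outcomes of these traces have total probability at most $\Pr[\omega']/((1-p)p^j)$. The total weight charged to the tuple is thus at most
\[
\frac{\Pr[\omega']}{(1-p)\,p^j\,k^{j+1}}\;.
\]
We sum over all outcomes $\omega'$, the $n$ values of $z$, and all $0\le\ell\le j$. By (\ref{eq-total}), and as $1/(kp)=p<1$,
\[
\Exp[X]\;\le\;\frac{n}{(1-p)k}\sum_{j\ge0}\frac{j+1}{(kp)^j}
\;=\;\frac{n}{(1-p)^3\,k}\;.
\]
For $k\ge2$ we have $(1-p)^{-3}\le(1-1/\sqrt2)^{-3}<40$. This proves Theorem~\ref{T-main}.\hfill$\Box$

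\section{The expected $k$-out model}\label{S-variant}

For a spanning subgraph $H$ of $G$, let $X(H)$ be the number of inter-component edges. Following \cite{CC26}, let
\[
\Phi(H)\;=\;\sum_{C}\,\max_{v\in C}\deg_G(v)\;,
\]
where $C$ ranges over the components of $H$. When two components merge, $\Phi$ drops by the smaller of their two terms.

Start with no edges and perform $k$ rounds. In each round, scan the edges of $G$, and add each edge $\{u,v\}$ independently with probability $1/\min\{\deg(u),\deg(v)\}$. Let $H_t$ be the graph after $t$ rounds, and put $x_t=\Exp[X(H_t)]$ and $\phi_t=\Exp[\Phi(H_t)]$. Edges appear in $H_k$ independently, each with at most the probability it has in an expected $k$-out subgraph. It therefore suffices to bound~$x_k$.

\begin{lemma}\label{L-two}
For every $t\ge1$ we have $\;\frac12(\phi_t-n)\;\le\;x_t\;\le\;\phi_{t-1}-\phi_t$.
\end{lemma}

\begin{proof}
Pick a vertex of maximum degree in each component $C$ of $H_t$. As $G$ is simple, fewer than $|C|$ of its edges stay inside $C$. Its other edges are inter-component, and each of these has at most two picked endpoints. Hence $\Phi(H_t)\le n+2X(H_t)$, which gives the first inequality.

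If $\{u,v\}$ is inter-component when it is scanned, then adding it lowers $\Phi$ by at least $\min\{\deg(u),\deg(v)\}$, so the expected drop in this step is at least~$1$. Every edge counted by $X(H_t)$ was inter-component when it was scanned in round $t$. This gives the second inequality.
\end{proof}

The two inequalities together give $\phi_t-n\le\frac23(\phi_{t-1}-n)$. Since $\phi_0\le n^2$, we have $\phi_s\le2n$ for $s=\lceil\log_{3/2}n\rceil$. The sequence $x_t$ is non-increasing, so for $k\ge2s$,
\[
\frac k2\,x_k\;\le\;\sum_{t=s+1}^{k}x_t\;\le\;\phi_s-\phi_k\;\le\;2n\;.
\]
This proves Theorem~\ref{T-variant}.\hfill$\Box$

\medskip
The same argument gives a second proof for the $k$-out model in the range $k\ge 2s$. In each round, let the non-isolated vertices take turns drawing one uniformly random incident edge. Assign each edge to an endpoint of minimum degree. If $m$ of the edges assigned to $u$ are inter-component at its turn, then the expected drop of $\Phi$ is at least $\frac{m}{\deg(u)}\cdot\deg(u)=m$. Lemma~\ref{L-two} and the calculation following it thus remain valid.

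\begin{thebibliography}{9}

\bibitem{CC26}
Yanyu Chen and Yu Chen.
\newblock Two choices suffice: $k$-out sampling leaves $O(n/k)$ intercomponent edges for $k\ge2$.
\newblock arXiv:2610.42067, 2026.

\bibitem{FF82}
Trevor~I. Fenner and Alan~M. Frieze.
\newblock On the connectivity of random $m$-orientable graphs and digraphs.
\newblock {\em Combinatorica}, 2(4):347--359, 1982.

\bibitem{FJ17}
Alan~M. Frieze and Tony Johansson.
\newblock On random $k$-out subgraphs of large graphs.
\newblock {\em Random Structures \& Algorithms}, 50(2):143--157, 2017.

\bibitem{GNT20}
Mohsen Ghaffari, Krzysztof Nowicki, and Mikkel Thorup.
\newblock Faster algorithms for edge connectivity via random 2-out contractions.
\newblock In {\em Proceedings of SODA}, 2020. arXiv:1909.00844.

\bibitem{HKTZZ19}
Jacob Holm, Valerie King, Mikkel Thorup, Or Zamir, and Uri Zwick.
\newblock Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges.
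\newblock In {\em Proceedings of FOCS}, 2019. arXiv:1909.11147.

\bibitem{KKT95}
David~R. Karger, Philip~N. Klein, and Robert~E. Tarjan.
\newblock A randomized linear-time algorithm to find minimum spanning trees.
\newblock {\em Journal of the ACM}, 42(2):321--328, 1995.

\bibitem{Posa76}
Lajos P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Mathematics}, 14(4):359--364, 1976.

\end{thebibliography}

\end{document}
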